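# Quantum control landscapes are trap-free for almost every target

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-standing conjecture of quantum control theory asserts that, for a controllable system with unconstrained controls, the figure of merit typically has no suboptimal local maxima. We prove this in every finite dimension: for every controllable system, every duration and almost every target gate or observable, all local maxima are global. The proof treats the gradient as the time series of an expectation value and shows that, for almost every target, this series cannot vanish at a suboptimal local maximum. We also show that generic Hamiltonians are no substitute for a generic target. In every dimension $d\geq3$, the identity gate has traps for an open set of systems. For the transfer between two prescribed distinct pure states, on the other hand, almost every system is trap-free.

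**Contents.** 1. Introduction · 2. Preliminaries · 3. Extension lemmas · 4. No-go results · 5. Absence of traps · 6. Stability and finite resolution · 7. The case of state transfer · 8. Open questions

## 1. Introduction

A pulse that steers a quantum system to a target is usually found by making small improvements to an initial guess. The function being maximized, called the *control landscape*, is far from concave, and yet such searches rarely get stuck. Rabitz, Hsieh and Rosenthal [RHR04] proposed an explanation: if the system is controllable and the controls are unconstrained, then there are typically no *traps*, i.e., no suboptimal local maxima.

In this paper, we approach this conjecture as a problem of tomography. The derivative of the landscape with respect to the control at time $t$ is the expectation value of the evolved control Hamiltonian. The role of the unknown state is played by the gradient of the figure of merit on the unitary group. If the time series always determined this 'state', the conjecture would follow from linear algebra. For $d\geq3$ it does not, and the difficulty is to understand the controls for which it fails.

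In Sec. 3 we give two ways of extending the information in a vanishing time series. One uses the evolution and produces commutators with the drift. The other varies the target and produces commutators among the directions already known. Sec. 4 shows that varying the target cannot be avoided: for the identity gate, there are traps that survive every small change of the Hamiltonians (Thm. 1).

In Sec. 5 we alternate the two extensions to prove the main result (Thm. 2): *for every controllable system and every duration, almost every target has a trap-free landscape.* Sec. 6 draws a consequence for searches with finite resolution. Finally, Sec. 7 treats state transfer, where initial and final state can be prescribed if the system is generic (Thm. 3).

**Related work:** Our starting point is the work of Rall and Wolf [RW25]. They show by a Vandermonde argument that the evolution of a single expectation value generically determines a state. They also show, as did [MRFD10], that homogeneous unitary evolution is an exception when $d\geq3$. We use both parts. Their principle of obtaining further observables from the evolution of one underlies Lem. 2 and Lem. 3, and the unitary exception is the mechanism behind Thm. 1.

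The original landscape argument [RHR04] presupposes that the map from controls to unitaries has a surjective differential. Controls for which this fails are called *singular* and were studied in [WLD+12]. Second-order and higher-order traps were found in [PT11, VP23], and genuine traps for specially chosen problems in [dFS13]. Absence of traps was proved for a qubit and sufficiently long durations in [PI12, PI14]. To our knowledge, no such theorem was available for general controllable systems with $d\geq3$.

The closest earlier claim is that of [RRW17], according to which landscapes are trap-free for all but a null set of Hamiltonians. Its proof was disputed in [Zhd18]. For unconstrained controls, our results show that this statement is false for the identity gate, but true for almost every gate and for every transfer between distinct pure states.

The genericity theorems for singular controls in [CJT08] perturb within the space of all smooth vector fields, so they do not apply to the finite-dimensional family of Schrödinger equations. The idea behind Lem. 4 comes from the study of characteristic sets [Der72, Bal03]. Value functions have been used to exclude singular extremals in sub-Riemannian geometry [RT05, Rif23].

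## 2. Preliminaries

Let $d\geq2$ and $\mathfrak g:=\mathfrak{su}(d)$. A *system* consists of traceless Hermitian $d\times d$ matrices $H_0,\dots,H_m$. With $A:=-iH_0$ and $B_j:=-iH_j$, a control $u\in L^1([0,T];\mathbb R^m)$ determines $U_t=U_t(u)\in SU(d)$ through
$$
\dot U_t=\Big(A+\sum_{j=1}^m u_j(t)B_j\Big)U_t,\qquad U_0=\mathbb 1. \tag{1}
$$
The system is *controllable* if $A,B_1,\dots,B_m$ generate the Lie algebra $\mathfrak g$. We write $\mathrm{ad}_A X:=[A,X]$ and define
$$
\mathfrak k_k:=\text{the Lie algebra generated by }\{\mathrm{ad}_A^{\,l}B_j\mid 0\leq l\leq k,\ 1\leq j\leq m\}.
$$
Since $\mathrm{ad}_A$ is a derivation, $[A,\mathfrak k_k]\subseteq\mathfrak k_{k+1}$. For a controllable system, the union of the $\mathfrak k_k$ is therefore a non-zero ideal of the simple Lie algebra $\mathfrak g$. Hence
$$
\mathfrak k_k=\mathfrak g\quad\text{for some }k. \tag{2}
$$
Let $R_t$ be the set of unitaries reached at time exactly $t$ by piecewise constant controls. For a controllable system, $R_t$ has non-empty interior for every $t>0$ [SJ72], and it equals $SU(d)$ for all sufficiently large $t$ [JS72].

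Controls are taken from a separable Banach space $\mathcal U$ that is continuously and densely embedded in $L^1([0,T];\mathbb R^m)$. Examples are $L^p$ with $1\le p<\infty$ and $C^k$. *Null sets* refer to Haar measure on $SU(d)$ and to Lebesgue measure on vector spaces.

Given a smooth function $F:SU(d)\to\mathbb R$ and $W\in SU(d)$, the *landscape* is
$$
J_W:\mathcal U\to\mathbb R,\qquad J_W(u):=F\big(WU_T(u)\big).
$$
The two standard choices are
$$
F_{\rm gate}(U):=\frac{|\mathrm{tr}\,U|^2}{d^2},\qquad F_{\rm obs}(U):=\mathrm{tr}[OU\rho U^*],
$$
where $\rho$ is a density matrix and $O$ is Hermitian. In the first case $J_W$ is the fidelity with the target gate $W^*$. In the second it is the final expectation value of the target observable $W^*OW$.

**Definition 1** (Traps & benign functions).

- A *trap* is a local maximum $u\in\mathcal U$ of $J_W$, not necessarily strict, with $J_W(u)<\max F$.
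- $F$ is *benign* if it attains its maximum at every $U$ that satisfies
$$
F(Ue^{\varepsilon X})\leq F(U)+o(\varepsilon^2)\quad\text{as }\varepsilon\to0,\text{ for all }X\in\mathfrak g. \tag{3}
$$

The following is known from the analysis of landscapes on the group (cf. [RHR04, dFS13]). We include the short argument.

**Lemma 1.** *$F_{\rm gate}$ and $F_{\rm obs}$ are benign.*

*Proof.* Let $U$ satisfy Eq. (3). For $F_{\rm obs}$, the first order gives $[U\rho U^*,O]=0$. Let $r_j$ and $o_j$ be the eigenvalues of these two matrices in a common eigenbasis. A rotation by $\varepsilon$ in the plane $(j,k)$ changes $F_{\rm obs}$ by $-(r_j-r_k)(o_j-o_k)\sin^2\varepsilon$, so the two lists are ordered in the same way. Hence $F_{\rm obs}$ has the same value at all solutions of Eq. (3), and its maximizers are among them.

For $F_{\rm gate}$, suppose first that $\mathrm{tr}\,U=0$. Then Eq. (3) gives $\mathrm{tr}[UX]=0$ for all $X\in\mathfrak g$, so $U\propto\mathbb 1$, a contradiction. We can thus multiply $U$ by a phase to obtain a unitary $\tilde U$ with trace $\tau>0$. The first order gives $\mathrm{Re}\,\mathrm{tr}[\tilde UX]=0$ for $X\in\mathfrak g$, and this also holds for $X=i\mathbb 1$. So $\tilde U$ is Hermitian. If it had a unit eigenvector $e$ with eigenvalue $-1$, then $X=i|e\rangle\langle e|-i\mathbb 1/d$ would give
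$$
|\mathrm{tr}[\tilde Ue^{\varepsilon X}]|^2=|\tau+1-e^{i\varepsilon}|^2=\tau^2+(\tau+1)\varepsilon^2+O(\varepsilon^4),
$$
contradicting Eq. (3). Hence $\tilde U=\mathbb 1$. ∎

The next lemma applies the Vandermonde argument of [RW25] to the evolution generated by $H_1$. That controllability is generic is classical (cf. [Alt02]).

**Lemma 2.** *Let $m=1$ and $B:=B_1$. For almost every pair $(H_0,H_1)$, the matrices $B$ and $[A,B]$ generate $\mathfrak g$. In particular, the system is controllable.*

*Proof.* After removing a null set, the $d^2-d$ differences $b_j-b_k$, $j\neq k$, of the eigenvalues of $H_1$ are non-zero and distinct, and $H_0$ has no vanishing off-diagonal entry in the eigenbasis of $H_1$. The matrices $\mathrm{ad}_B^{\,l}A$, $1\leq l\leq d^2-d$, have zero diagonal and off-diagonal entries $(-i(b_j-b_k))^lA_{jk}$. This array is a Vandermonde matrix times an invertible diagonal matrix. So their complex span consists of all matrices with zero diagonal, and these generate $\mathfrak{sl}(d,\mathbb C)$. ∎

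## 3. Extension lemmas

Fix $W$ and $u$. Define $P\in\mathfrak g$ by $\mathrm{tr}[PX]=\frac{d}{d\varepsilon}F(WU_Te^{\varepsilon X})|_{\varepsilon=0}$ for all $X\in\mathfrak g$, and let
$$
\lambda_t(X):=\mathrm{tr}[P\,U_t^*XU_t].
$$
This is the response of the landscape to an infinitesimal kick $X$ at time $t$. In particular,
$$
\lambda_T(X)=\tfrac{d}{d\varepsilon}F(We^{\varepsilon X}U_T)\big|_{\varepsilon=0}. \tag{4}
$$
By Eq. (1), $t\mapsto\lambda_t$ is absolutely continuous with
$$
-\tfrac{d}{dt}\lambda_t(X)=\lambda_t([A,X])+\sum_j u_j(t)\,\lambda_t([B_j,X]). \tag{5}
$$
Duhamel's formula shows that the derivative of $J_W$ at $u$ in direction $v$ is $\sum_j\int_0^Tv_j(t)\lambda_t(B_j)\,dt$. Since $\mathcal U$ is dense in $L^1$, every critical point, and thus every local maximum, satisfies
$$
\lambda_t(B_j)=0\qquad\text{for all }t\in[0,T]\text{ and all }j. \tag{6}
$$
The left-hand side is the time series of the observable $H_j$ in the 'state' $-iP$. Our aim is to infer $P=0$ from its vanishing.

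For $u=0$, we could differentiate Eq. (6) repeatedly and obtain $\lambda_T(\mathrm{ad}_A^{\,k}B_j)=0$ for all $k$. For a general control, these derivatives need not exist, and if they do, they involve $u$. However, the control drops out to leading order once $\lambda_T$ vanishes on the Lie algebra generated by the earlier terms.

**Lemma 3** (Extension by evolution). *Let $u\in L^1$ satisfy Eq. (6). If $\lambda_T$ vanishes on $\mathfrak k_k$, then $\lambda_T(\mathrm{ad}_A^{\,k+1}B_j)=0$ for all $j$.*

*Proof.* Write $\mu_s:=\lambda_{T-s}$. We show by induction on $r\in\{0,\dots,k+1\}$ that, as $s\downarrow0$,
$$
\mu_s(X)=\frac{s^r}{r!}\,\mu_0(\mathrm{ad}_A^{\,r}X)+o(s^r)\qquad\text{for all }X\in\mathfrak k_{k+1-r}. \tag{7}
$$
For $r=0$ this is continuity. For $r\geq1$, let $\mathfrak h:=\mathfrak k_{k+1-r}\subseteq\mathfrak k_k$. Since $\mu_0$ vanishes on $\mathfrak h$, Eq. (5) gives, for $X\in\mathfrak h$,
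$$
\mu_s(X)=\int_0^s\mu_\sigma([A,X])\,d\sigma+\sum_j\int_0^su_j(T-\sigma)\,\mu_\sigma([B_j,X])\,d\sigma .
$$
As $[A,X]\in\mathfrak k_{k+2-r}$, the induction hypothesis shows that the first integral equals the right-hand side of Eq. (7).

Let $M(s):=\max_{\sigma\leq s}\|\mu_\sigma|_{\mathfrak h}\|$. Since $[B_j,X]\in\mathfrak h$, the remaining sum is bounded by $\epsilon(s)M(s)\|X\|$, where $\epsilon(s)$ is a constant times $\int_{T-s}^T|u|$ and tends to zero. Thus $M(s)\leq O(s^r)+\epsilon(s)M(s)$, so that $M(s)=O(s^r)$. The sum is therefore $o(s^r)$, which proves Eq. (7).

Now take $r=k+1$ and $X=B_j$. The left-hand side of Eq. (7) vanishes identically by Eq. (6), and the claim follows. ∎

To apply Lem. 3 repeatedly, we have to pass from a set of directions to the Lie algebra they generate. This is where the target comes in.

A function $V:SU(d)\to\mathbb R$ is *semiconvex* if, near every point, $V(x)+C|x|^2$ is convex in local coordinates for some $C$. The supremum of a family of smooth functions that is bounded in $C^2$ is semiconvex.

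We will use Alexandrov's theorem in the following form ([Vil09], Thm. 14.25). The set $D$ on which $V$ is differentiable has full measure. Moreover, in local coordinates, for almost every $x\in D$ there is a symmetric matrix $S$ such that
$$
\nabla V(y)=\nabla V(x)+S(y-x)+o(|y-x|)\qquad\text{for }y\in D, \tag{8}
$$
$$
V(y)=V(x)+\nabla V(x)\cdot(y-x)+\tfrac12(y-x)\cdot S(y-x)+o(|y-x|^2). \tag{9}
$$
For $X\in\mathfrak g$, let $\hat X$ be the left-invariant vector field $\hat Xf(W):=\frac{d}{d\varepsilon}f(We^{\varepsilon X})|_{\varepsilon=0}$. The map $X\mapsto\hat X$ preserves commutators.

**Lemma 4** (Extension by commutators). *Let $V$ be semiconvex and let $E\subseteq D$ be any subset. Then*
$$
\mathfrak a:=\{X\in\mathfrak g\mid \hat XV=0\text{ on }E\text{ outside a null set}\}
$$
*is a Lie algebra. If $\mathfrak a=\mathfrak g$, then all $W\in E$ outside a null set satisfy $V(We^{\varepsilon X})=V(W)+o(\varepsilon^2)$ for all $X\in\mathfrak g$.*

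*Proof.* Clearly, $\mathfrak a$ is a linear space. We work in local coordinates. Consider the measurable set $Z_X:=\{x\in D\mid\hat XV(x)=0\}$. Almost every $x\in Z_X$ is a Lebesgue density point of $Z_X$ at which Eq. (8) holds. At such a point, $\hat XV=\hat X\cdot\nabla V$ is differentiable relative to $D$. Its derivative is zero, since otherwise $Z_X$ would miss a small open cone with apex $x$.

For almost every $x\in Z_X\cap Z_Y$ we therefore have
$$
(\partial_{\hat Y}\hat X)\cdot\nabla V+\hat X\cdot S\hat Y=0,\qquad(\partial_{\hat X}\hat Y)\cdot\nabla V+\hat Y\cdot S\hat X=0 .
$$
Subtracting and using the symmetry of $S$ gives $x\in Z_{[X,Y]}$. So $\mathfrak a$ is closed under commutators.

If $\mathfrak a=\mathfrak g$, then $E$ is contained in $\{\nabla V=0\}$ up to a null set. The same density argument gives $S=0$ at almost every point of the latter set, and Eq. (9) completes the proof. ∎

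*Remark:* Each commutator yields an equation that is again of first order. This is why two derivatives of $V$ suffice for commutators of any length.

## 4. No-go results

For $m=1$ and a constant control, the evolution is homogeneous and unitary. In an eigenbasis of its generator, the diagonal of $U_t^*H_1U_t$ does not depend on time. The evolved observables thus span at most $d^2-d+1$ dimensions, which is less than $\dim\mathfrak g$ if $d\geq3$. This is the obstruction to tomography found in [MRFD10, RW25].

We now show that it creates traps. As in the examples of [dFS13], the trapping control is constant. The point of the following theorem is that the trap persists for an open set of systems.

**Theorem 1.** *Let $d\geq3$, $m=1$, $T=1$ and $J(u):=|\mathrm{tr}\,U_1(u)|^2/d^2$. There is a non-empty open set $\mathcal N$ of pairs $(H_0,H_1)$ such that:*

1. *For every pair in $\mathcal N$, some constant control is a strict local maximum of $J$ with respect to the $L^1$-norm and has $J<1$.*
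2. *For almost every pair in $\mathcal N$, every gate is reachable, i.e., $R_1=SU(d)$.*

*Proof.* Adding multiples of $\mathbb 1$ to the Hamiltonians affects neither $J$ nor their off-diagonal entries. We therefore do not subtract the traces in the explicit formulas below.

*Step 1: Expansion around a constant control.* Write $u=c+\dot w$ with $c:=\int_0^1u$, $w(0)=w(1)$ and $\int_0^1w=0$. Following Goh [Goh66], we pass to $\tilde U_t:=e^{iw(t)H_1}U_te^{-iw(0)H_1}$. This satisfies $\mathrm{tr}\,\tilde U_1=\mathrm{tr}\,U_1$ and is generated by the Hamiltonian
$$
e^{iw(t)H_1}H_0e^{-iw(t)H_1}+cH_1 .
$$
Fix $c_0\in\mathbb R$, let $\gamma:=c-c_0$, and let $f(c)$ be the value of $J$ at the constant control $c$. Note that $|\gamma|+\|w\|_\infty\leq3\|u-c_0\|_1$. In the Dyson series around $H:=H_0+c_0H_1$, the term of $\mathrm{tr}\,\tilde U_1$ that is linear in $w$ equals
$$
\int_0^1w(t)\,\mathrm{tr}\big[e^{-i(1-t)H}[H_1,H_0]e^{-itH}\big]dt .
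$$
It vanishes because the trace does not depend on $t$. Consequently,
$$
J(u)=f(c_0)+f'(c_0)\gamma+q(\gamma,w)+O\big((|\gamma|+\|w\|_\infty)(\gamma^2+\|w\|_2^2)\big). \tag{10}
$$
Here $q$ is a quadratic form that is bounded with respect to $\gamma^2+\|w\|_2^2$, and it depends continuously in norm on $(H_0,H_1,c_0)$. It has no mixed term, since the term linear in $w$ vanishes for every $c_0$. If $f'(c_0)=0$ and
$$
q(\gamma,w)\leq-\kappa(\gamma^2+\|w\|_2^2)\quad\text{for some }\kappa>0, \tag{11}
$$
then $c_0$ is a strict local maximum in $L^1$.

*Step 2: A stable trap.* Let $a:=5\pi/6$, let $\Omega$ be an odd multiple of $\pi$, and consider $c_0=0$ for
$$
H_0=a\big(|1\rangle\langle2|+|2\rangle\langle1|\big)+\Omega\sum_{k\geq3}|k\rangle\langle k|,\qquad H_1=|1\rangle\langle1| . \tag{12}
$$
The levels $k\geq3$ contribute $-(d-2)$ to the trace. For $w=0$ we have $\mathrm{tr}\,U_1=2e^{-ic/2}\cos\sqrt{a^2+c^2/4}-(d-2)$. With $\tau:=\sqrt3+d-2<d$, this gives
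$$
d^2f(c)=\tau^2-\frac14\Big(\sqrt3\,(d-2)-\frac\tau a\Big)c^2+O(c^4).
$$
The bracket is positive since $a>2$ and $d\geq3$.

For $c=0$, the Hamiltonian of $\tilde U$ on the first two levels is $a(\sigma_x\cos w-\sigma_y\sin w)$. The part of $\mathrm{tr}\,\tilde U_1$ that is quadratic in $w$ is therefore
$$
a\sin a\,\|w\|_2^2-a^2\int_0^1\!\!\int_0^1\cos\big(a(1-2|t-s|)\big)\,w(s)w(t)\,ds\,dt .
$$
The kernel is a $1$-periodic function of $t-s$ with Fourier coefficients $a\sin a/(a^2-\pi^2n^2)$. As $w$ has mean zero and $0<a<\pi$, the expression equals
$$
a\sin a\sum_{n\neq0}\frac{\pi^2n^2}{\pi^2n^2-a^2}\,|\hat w_n|^2\ \geq\ \frac a2\,\|w\|_2^2 .
$$
The unperturbed trace is $-\tau$, so $d^2q(0,w)\leq-\tau a\|w\|_2^2$. This proves Eq. (11).

Since $f'(0)=0$ and $f''(0)<0$, the implicit function theorem provides a critical point $c_0$ of $f$ near zero for all nearby pairs. By continuity, Eq. (11) and $f(c_0)<1$ persist. So (1) holds in a neighborhood $\mathcal N_0$ of the pair in Eq. (12).

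*Step 3: A criterion for reachability.* Suppose that the system is controllable and that the one-parameter group generated by $H_1$ is dense in a maximal torus $\mathbb T$ of $SU(d)$. By Lem. 2 and Kronecker's theorem, this holds for almost every pair. Let $h_{jk}$ be the entries of $H_0$ in the eigenbasis $(f_k)$ of $H_1$.

Short strong pulses approximate every element of $\mathbb T$ in arbitrarily little time. By Trotter's formula, the closure $\overline{R_t}$ thus contains $e^{-itK}$ whenever $K$ is the sum of a traceless real diagonal matrix and a convex combination of $\mathbb T$-conjugates of $H_0$. Averaging over all of $\mathbb T$ shows that $K=0$ is allowed. Averaging over the elements with equal $j$-th and $k$-th entry shows that $K=h_{jk}|f_j\rangle\langle f_k|+\text{h.c.}$ is allowed, for $j\neq k$.

By Givens elimination, every element of $SU(d)$ is a product of elements of $\mathbb T$, one rotation in the plane $(1,2)$, and at most $d^2$ rotations in planes $(j,k)$ with $j,k\geq2$. All angles can be taken in $[0,\pi/2]$. Hence $R_{t_*}$ is dense for
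$$
t_*:=\frac{\pi}{2|h_{12}|}+\frac{\pi d^2}{2\min_{2\leq j<k}|h_{jk}|}.
$$
If $t_*<1$, then $R_1=R_{1-t_*}R_{t_*}$ is the product of a set with non-empty interior and a dense set. So $R_1=SU(d)$.

*Step 4: Choice of $\mathcal N$.* Choose an orthonormal basis with $f_1=|1\rangle$, $|\langle2|f_2\rangle|>3/5$ and $\langle2|f_k\rangle\neq0$ for all $k\geq2$. For $H_0$ from Eq. (12) we get $|h_{12}|>\pi/2$ and
$$
|h_{jk}|=|\Omega\,\langle f_j|2\rangle\langle2|f_k\rangle|\qquad\text{for }2\leq j<k .
$$
Fix $\Omega$ so large that $t_*<1$. For small $\eta>0$, the matrix $H_1':=|1\rangle\langle1|+\eta\sum_{k\geq2}k|f_k\rangle\langle f_k|$ has simple spectrum and eigenbasis $(f_k)$, and $(H_0,H_1')\in\mathcal N_0$. Near this pair, $t_*$ is continuous. Any sufficiently small neighborhood $\mathcal N\subseteq\mathcal N_0$ of it has both properties. ∎

Other durations $T$ are obtained by rescaling the Hamiltonians. So even generic Hamiltonians, unconstrained controls and reachability of every gate do not together exclude traps for a given target.

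## 5. Absence of traps

We come to the main result. Informally, a trap is the best control in some small open set of controls. The best value on that set is a semiconvex function of the target, and its gradient is $\lambda_T$. If traps occurred for a non-negligible set of targets, the two lemmas of Sec. 3 would force this gradient to vanish in every direction.

**Theorem 2.** *Consider any controllable system, any $T>0$ and any smooth $F:SU(d)\to\mathbb R$. For all $W\in SU(d)$ outside a null set, every local maximum $u\in\mathcal U$ of $J_W$ is such that $U=WU_T(u)$ satisfies Eq. (3). In particular, if $F$ is benign, then $J_W$ has no traps for almost every $W$.*

*Proof.* *Step 1: Value functions.* Fix a countable base of non-empty open subsets of $\mathcal U$. Every local maximum of $J_W$ maximizes $J_W$ on some member $\mathcal B$ of this base. It therefore suffices to find, for each $\mathcal B$, a null set outside of which all maximizers on $\mathcal B$ have the claimed property. Define
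$$
V(W):=\sup_{u\in\mathcal B}F\big(WU_T(u)\big).
$$
By compactness, the functions $W\mapsto F(WU)$, $U\in SU(d)$, form a bounded family in $C^2$. So $V$ is semiconvex.

Let $E$ be the set of all $W$ at which $V$ is differentiable and the supremum is attained. Since $V$ is differentiable almost everywhere, we only need to consider $W\in E$.

Let $W\in E$ and let $u\in\mathcal B$ be any maximizer. As $\mathcal B$ is open, $u$ satisfies Eq. (6). Moreover, the function $W'\mapsto V(W')-F(W'U_T(u))$ is non-negative and vanishes at $W$, so its derivative vanishes there. By Eq. (4), this means
$$
\hat XV(W)=\lambda_T(X)\qquad\text{for all }X\in\mathfrak g. \tag{13}
$$

*Step 2: Alternating the extensions.* Let $\mathfrak a$ be the Lie algebra that Lem. 4 assigns to $V$ and $E$. By Eqs. (6, 13) it contains every $B_j$, and thus $\mathfrak k_0$.

Suppose that $\mathfrak k_k\subseteq\mathfrak a$. Applying Eq. (13) to a basis of $\mathfrak k_k$, we see that $\lambda_T$ vanishes on $\mathfrak k_k$ for all $W\in E$ outside a null set. For these $W$, Lem. 3 gives $\lambda_T(\mathrm{ad}_A^{\,k+1}B_j)=0$. By Eq. (13) again, $\mathrm{ad}_A^{\,k+1}B_j\in\mathfrak a$ for all $j$. Since $\mathfrak a$ is a Lie algebra, $\mathfrak k_{k+1}\subseteq\mathfrak a$. Induction and Eq. (2) yield $\mathfrak a=\mathfrak g$.

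*Step 3: The second order.* By the second part of Lem. 4, for all $W\in E$ outside a null set, every maximizer $u$ and every $X\in\mathfrak g$ satisfy
$$
F\big(We^{\varepsilon X}U_T(u)\big)\leq V(We^{\varepsilon X})=V(W)+o(\varepsilon^2)=F\big(WU_T(u)\big)+o(\varepsilon^2).
$$
Replacing $X$ by $U_TXU_T^*$ gives Eq. (3). ∎

Together with Lem. 1, this proves the landscape conjecture for generic targets:

**Corollary 1.** *For every controllable system and every $T>0$:*

1. *For almost every gate $G\in SU(d)$, every local maximum of $u\mapsto|\mathrm{tr}[G^*U_T(u)]|^2$ implements $G$ exactly, up to a phase.*
2. *Let $\rho$ and $O$ be arbitrary. For almost every $W\in SU(d)$, every local maximum of $u\mapsto\mathrm{tr}[W^*OW\,U_T(u)\rho U_T(u)^*]$ has the value $\max_{U\in SU(d)}\mathrm{tr}[OU\rho U^*]$.*

*Remarks:* 1. Nothing is assumed about singular controls, and a single control field suffices. 2. For large $T$ we have $R_T=SU(d)$, so global maxima exist in $L^p$. If $T$ is too short to reach $\max F$, the theorem says that for a generic target there is no local maximum at all. 3. The null set may depend on the system, $T$, $F$ and $\mathcal U$. By Thm. 1, it can be non-empty for an open set of systems.

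## 6. Stability and finite resolution

An actual search can test only finitely many modifications of a pulse, and it cannot detect arbitrarily small gains. On any set of pulses of bounded energy, the conclusion of Thm. 2 survives both restrictions.

**Corollary 2.** *Let the system be controllable, $F$ benign and $\mathcal U=L^2$. For almost every $W$ the following holds. For all $R,r,\eta>0$ there are $\delta>0$ and step functions $v_1,\dots,v_N$ with $\|v_k\|_2\leq r$ such that*
$$
\max_k J_W(u+v_k)\geq J_W(u)+\delta
$$
*whenever $\|u\|_2\leq R$ and $J_W(u)\leq\max F-\eta$.*

*Proof.* Choose $W$ such that $J_W$ has no traps. If $u_n\to u$ weakly in $L^2$, the trajectories $t\mapsto U_t(u_n)$ are equicontinuous. Every uniform limit of a subsequence solves the integral form of Eq. (1) for $u$. So $J_W$ is weakly continuous on bounded sets, and the set $\mathcal K$ of controls in the statement is weakly compact.

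No $u\in\mathcal K$ is a local maximum, and step functions are dense in $L^2$. Hence $\mathcal K$ is covered by the relatively weakly open sets
$$
\{u\in\mathcal K\mid J_W(u+v)-J_W(u)>1/n\},
$$
where $n\in\mathbb N$ and $v$ is a step function with $\|v\|_2\leq r$. A finite subcover proves the claim. ∎

A search that always adds the best of the $v_k$ therefore either comes within $\eta$ of the optimum or leaves the ball of radius $R$. This happens after at most $1+(\max F-\min F)/\delta$ steps. The argument gives no explicit bound on $N$ or $\delta$.

## 7. The case of state transfer

The problem considered in [RHR04] is the transfer between two given pure states. These are often orthogonal, which is not a generic situation. Nevertheless, and in contrast to Thm. 1, it is enough here that the system is generic.

**Theorem 3.** *Let $m=1$, $T>0$, and let $\psi,\varphi\in\mathbb C^d$ be linearly independent unit vectors. For almost every pair $(H_0,H_1)$, every local maximum of*
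$$
J(u):=|\langle\varphi|U_T(u)|\psi\rangle|^2
$$
*on $\mathcal U$ has the value $1$.*

*Proof.* We have $J=J_{\mathbb 1}$ for $F=F_{\rm obs}$ with $\rho=|\psi\rangle\langle\psi|$ and $O=|\varphi\rangle\langle\varphi|$. Write $B:=B_1$. By Eqs. (5, 6) and continuity, every local maximum satisfies
$$
\lambda_t(B)=\lambda_t([A,B])=0\qquad\text{for all }t\in[0,T]. \tag{14}
$$

*Step 1: For almost every pair, all local maxima satisfy $\lambda_T=\lambda_0$.* Let $\mathcal E$ be the set of pairs for which this fails. The triples $(H_0,H_1,u)$ in which $u$ is a local maximum with $\lambda_T\neq\lambda_0$ form a Borel set. Indeed, $J$ is jointly continuous, so local maximality can be tested with a countable base and a countable dense subset of $\mathcal U$. As the projection of this set, $\mathcal E$ is analytic and thus Lebesgue measurable.

Fix a pair as in Lem. 2. For $g\in SU(d)$, the conjugated pair $(gH_0g^*,gH_1g^*)$ has the landscape $u\mapsto F(gU_T(u)g^*)$. Denote its response by $\lambda^g_t$. For a member $\mathcal B$ of the base, define the semiconvex function
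$$
V(g):=\sup_{u\in\mathcal B}F\big(gU_T(u)g^*\big),
$$
and define $E$ as in the proof of Thm. 2. In place of Eq. (13), we obtain for $g\in E$ and every maximizer
$$
\hat XV(g)=\lambda^g_T(gXg^*)-\lambda^g_0(gXg^*).
$$
By Eq. (14) for the conjugated pair, this vanishes for $X=B$ and $X=[A,B]$. These generate $\mathfrak g$. By Lem. 4, it therefore vanishes for all $X$ and all $g\in E$ outside a null set.

Taking the union over the base, we see that the conjugated pair lies outside $\mathcal E$ for almost every $g$. Since Lebesgue measure is invariant under conjugation, Fubini's theorem shows that $\mathcal E$ is a null set.

*Step 2: Excluding $0<J<1$.* The identity $\lambda_T=\lambda_0$ reads
$$
M:=[U_T\rho U_T^*,O]=[\rho,U_T^*OU_T],
$$
and $\lambda_T(X)=\mathrm{tr}[MX]$. Suppose $0<J(u)<1$, so that $M\neq0$. The range of a non-zero commutator of two rank-one projections is the plane spanned by their ranges. Hence the range of $M$ is a plane containing both $\varphi$ and $\psi$.

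Let $\chi$ be a unit vector orthogonal to $\varphi$ in the span of $\varphi$ and $\psi$. Since $M$ is anti-Hermitian and traceless with $\langle\varphi|M|\varphi\rangle=0$, we have
$$
M=z|\chi\rangle\langle\varphi|-\bar z|\varphi\rangle\langle\chi|\qquad\text{for some }z\neq0 .
$$
Eq. (14) now says that $z\langle\varphi|H_1|\chi\rangle$ and $z\langle\varphi|i[H_0,H_1]|\chi\rangle$ are both real. Consequently,
$$
\mathrm{Im}\Big(\overline{\langle\varphi|H_1|\chi\rangle}\,\langle\varphi|i[H_0,H_1]|\chi\rangle\Big)=0 .
$$
This is a polynomial equation in $(H_0,H_1)$ alone. It fails for $H_0=\sigma_z$ and $H_1=\sigma_x$ in the basis $\varphi,\chi$, so it holds only on a null set.

*Step 3: Excluding $J=0$.* If $u$ is a local maximum with $J(u)=0$, the real analytic function $s\mapsto J(su)$ vanishes near $s=1$, and hence at $s=0$. This means $\langle\varphi|e^{-iTH_0}|\psi\rangle=0$. The left-hand side is real analytic in $H_0$ and not identically zero, so this again holds only on a null set. ∎

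## 8. Open questions

Our results decide whether traps occur for typical targets. They do not describe the exceptional ones, nor the speed of a search.

- For a generic system, does the exceptional set of targets become empty once $T$ is large enough? Thm. 1 shows that reachability of all gates does not suffice.
- Which gates other than the identity have traps for a set of systems of positive measure?
- How do $\delta$ and $N$ in Cor. 2 scale with the dimension?
- Can one also exclude, for almost every target, all critical points with $P\neq0$? Our argument uses local maximality in an essential way.
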